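\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bb#1{\mathbb{#1}}
\def\scr#1{\mathscr{#1}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand\ee{\varepsilon}
\newcommand\EQ{\mathbb E_Q}
\newcommand\one{\mathds 1}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Conditioned and branching random walks on groups]{Conditioned random walks on groups without a spectral gap: universality of the logarithmic correction for branching random walks}
\author{Claude}
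\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the largest length in generation $n$ of a branching random walk on a group or semigroup carrying a subadditive length. We prove that $M_n-\lambda n+\frac{3}{2s}\log n$ is tight, where $\lambda$ is the speed and $s$ the critical parameter. The only structural assumption is that a random word of fixed length, inserted between any two elements, prevents cancellation with probability bounded below. This covers word metrics on non-elementary hyperbolic and relatively hyperbolic groups, mapping class groups acting on Teichm\"uller space, and strongly irreducible linear groups, with neither density nor proximality. The proof rests on a conditioned local estimate of exact order, obtained without harmonic functions or transfer operators. Its main ingredient is that the correlations of a $\psi$-mixing sequence are summable over dyadic scales, however slow the mixing is. It also follows that the pressure of every such length is twice differentiable.
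\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Notation and background}
Let $\bb G$ be a standard Borel space with a measurable associative product and an identity $e$. A \emph{length} is a measurable function $\ell:\bb G\to\bb R$ such that
\[
\ell(e)=0,\qquad \ell(gh)\leq \ell(g)+\ell(h),\quad g,h\in\bb G.
\]
The main examples are $\ell(g)=\log\|g\|$ on a semigroup of invertible matrices and $\ell(g)=d(o,go)$ on a group of isometries of a pointed metric space. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

Let $g_1,g_2,\ldots$ be independent elements of $\bb G$ with law $\mu$, and put $G_n=g_n\cdots g_1$. Let $I_\mu$ be the interior of $\{s>0:\bb E e^{s\ell(g_1)}<\infty\}$, which we always suppose non-empty. The \emph{pressure} is
\[
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\bb E e^{s\ell(G_n)},\qquad s\in I_\mu .
\]
We say that $(\ell,\mu)$ satisfies the \emph{extension condition} if there are an integer $p\geq1$ and constants $c,K>0$ such that
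\begin{equation}\label{E}
\bb P\big(\ell(gG_ph)\geq\ell(g)+\ell(h)-K\big)\geq c\qquad\text{for all }g,h\in\bb G. \tag{E}
\end{equation}
We call $(\ell,\mu)$ \emph{degenerate} if there are $\lambda,C\in\bb R$ such that $|\ell(G_n)-n\lambda|\leq C$ almost surely for all $n$. In that case $\Lambda(s)=\lambda s$.

Consider now a Galton--Watson tree in which the children of each particle $\xi$ receive labels in $\bb G$, given by an independent copy of a point process with intensity $\mm\mu$, where $1<\mm<\infty$. Labels of siblings may be dependent. Let $|\xi|$ be the generation of $\xi$ and let $G_\xi$ be the product of the labels along its ancestral line, each new label multiplying on the left. The maximal displacement is
\[
M_n=\max_{|\xi|=n}\ell(G_\xi),\qquad \max\emptyset=-\infty.
\]

For $\bb G=\bb R$ and $\ell(x)=x$, it is known \cite{AR09,HS09,Aid13} that $M_n$ stays within a tight distance of $\lambda n-\frac3{2s}\log n$, as in Bramson's theorem \cite{Bra78} on branching Brownian motion. The factor $\frac32$ comes from the conditioned local limit theorem: a centered walk stays on one side of a level and ends near it with probability of order $n^{-3/2}$.

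On a non-commutative group this estimate is difficult, because the reversed walk depends on its own future. For centered walks on proximal and strongly irreducible linear groups, Grama, Quint and Xiao \cite{GQX1,GQX2} overcame the difficulty by constructing a target harmonic measure, and they name branching random walks among the intended applications. Their theory uses a H\"older cocycle on a compact space and the spectral gap of a transfer operator. Condition \eqref{E} supplies neither. Moreover, for branching walks the estimate is needed under an exponential change of measure, which makes the increments dependent. We show that the exponent $\frac32$ is nevertheless forced by \eqref{E} alone.

\subsection{Statement of the main results}
Our principal result is the following.

\begin{theorem}\label{Thm-BRW}
Assume \eqref{E}. Assume that $t\mapsto(\log\mm+\Lambda(t))/t$ attains its minimum $\lambda$ at a point $s\in I_\mu$ and that, for some $\alpha\in(0,1]$,
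\begin{equation}\label{moment}
\bb E\Big(\sum_{|\xi|=1}\big(1+\ell(G_\xi)^2\big)e^{s\ell(G_\xi)}\Big)^{1+\alpha}<\infty .
\end{equation}
Then, conditionally on survival, the sequence
\[
M_n-\lambda n+\frac{3}{2s}\log n,\qquad n\geq1,
\]
is tight. Moreover, there is $C>0$ such that, for all $n\geq1$ and $z\geq0$,
\begin{equation}\label{tail}
\bb P\Big(M_n\geq\lambda n-\frac3{2s}\log n+z\Big)\leq C(1+z)^2e^{-sz}.
\end{equation}
\end{theorem}

Tightness cannot be replaced by convergence in law in this generality: convergence fails for every integer-valued length. Some condition such as \eqref{E} is also needed, since for radial branching walks in Euclidean $\bb R^d$ the coefficient of $\log n$ depends on $d$, see \cite{BG23}.

The next two theorems concern the walk $(G_n)$ without branching.

\begin{theorem}\label{Thm-pressure}
Assume that $(\ell,\mu)$ satisfies \eqref{E} and is non-degenerate. Then $\Lambda$ is twice differentiable at every $s\in I_\mu$, and $\Lambda''(s)>0$. With $\lambda=\Lambda'(s)$ and $\Lambda^*_s=s\lambda-\Lambda(s)$, we have for large $n$
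\begin{equation}\label{BR}
\bb P\big(\ell(G_n)\geq n\lambda\big)\asymp n^{-1/2}e^{-n\Lambda_s^*}.
\end{equation}
The function $s\mapsto\Lambda_s^*$ is continuous, strictly increasing, and tends to $0$ as $s\to0$.
\end{theorem}

The parameter in Theorem \ref{Thm-BRW} is the solution of $\Lambda_s^*=\log\mm$. It therefore exists exactly when $1<\mm<\mm_*$, where $\log\mm_*=\sup_s\Lambda_s^*\in(0,\infty]$. This restriction is already present on the real line.

For $\lambda=\Lambda'(s)$ and $t\geq0$, define the exit time
\[
\tau_t=\min\{k\geq1: t+k\lambda-\ell(G_k)<0\}.
\]

\begin{theorem}\label{Thm-cond}
Assume that $(\ell,\mu)$ satisfies \eqref{E} and is non-degenerate, and let $s\in I_\mu$. There are $c,C,t_0,n_0>0$ such that, for all $t\geq t_0$ and $n\geq n_0$,
\[
c\leq n^{3/2}e^{n\Lambda_s^*}\,\bb P\big(\ell(G_n)\geq n\lambda-t,\ \tau_t>n\big)\leq C(1+t)^2e^{st}.
\]
\end{theorem}

\subsection{Heuristics for the exponent $3/2$}
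After the change of measure, an excursion of duration $n$ has three parts. The first stays below its starting point, with some probability $\pi_n^-$. The last stays below its end point, with some probability $\pi_n^+$. The middle one joins them, at a cost $n^{-1/2}$. In \cite{GLP17,GQX1,GQX2}, the first two probabilities are evaluated separately, through the harmonic function and the target harmonic measure.

For the order of magnitude only their product matters. Placing the last part before the first one produces a path with its maximum at the junction. By stationarity, a given time is the maximum over a window of size $n$ with probability of order $1/n$. Hence $\pi_n^-\pi_n^+$ has order $1/n$, and $\frac32=1+\frac12$.

\subsection{The case of groups with contracting elements}
Let a countable group $\bb G$ act by isometries on a geodesic metric space $(\bb X,d)$ with base point $o$. For $h\in\bb G$ let $A_h=\{h^no:n\in\bb Z\}$. The element $h$ is \emph{contracting} if $n\mapsto h^no$ is a quasi-isometric embedding and there is $C$ with the following property: when two points have nearest-point projections on $A_h$ more than $C$ apart, every geodesic joining them passes within $C$ of both projections. Two such elements are \emph{independent} if, for every $R$, the $R$-neighbourhoods of their orbits have bounded intersection.

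\begin{corollary}\label{Cor-contr}
Assume that the semigroup generated by the support of $\mu$ contains three pairwise independent contracting elements. Then $\ell(g)=d(o,go)$ satisfies \eqref{E}, so that Theorems \ref{Thm-BRW}--\ref{Thm-cond} apply to it.
\end{corollary}

If the support of $\mu$ generates $\bb G$ as a semigroup, this includes the following cases, see \cite{Yan19} and its references:
\begin{itemize}
\item non-elementary actions on Gromov hyperbolic spaces;
\item non-elementary hyperbolic and relatively hyperbolic groups, with the word metric of any finite generating set;
\item non-elementary proper actions on proper CAT(0) spaces with a rank one element;
\item mapping class groups acting on Teichm\"uller space.
\end{itemize}
Kaiser, Kl\"otzer and Sava-Huss \cite{KKS25} conjectured that the maximal displacement on a transitive graph has a logarithmic correction, as on the line. For Cayley graphs in this list and $1<\mm<\mm_*$, Theorem \ref{Thm-BRW} proves the conjecture and identifies the constant.

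\subsection{The case of linear groups}
Let $\bb V$ be a Euclidean space and $\mu$ a probability measure on $\mathrm{GL}(\bb V)$. Let $\Gamma_\mu$ be the closed semigroup generated by its support, and take $\bb G=\Gamma_\mu\cup\{e\}$.

\begin{corollary}\label{Cor-lin}
Condition \eqref{E} holds, so that Theorems \ref{Thm-BRW}--\ref{Thm-cond} apply, in the following cases.
\begin{enumerate}
\item $\Gamma_\mu$ is strongly irreducible and $\ell(g)=\log\|g\|$.
\item $\Gamma_\mu$ is Zariski dense in a connected semisimple real algebraic group with Cartan projection $\kappa$, and $\ell=\phi\circ\kappa$, where $\phi$ is a non-negative real combination of the fundamental restricted weights.
\end{enumerate}
\end{corollary}

\subsection{Proof strategy and organization of the paper}
In Section \ref{Sec-Gibbs} we replace the weights $e^{s\ell}$ by a stationary measure $Q$. It is mixing, but we have no rate of mixing. Classical arguments would then only show that the variance of $\ell(G_n)$ is $n$ times a slowly varying function, and such a factor would enter the centering of $M_n$.

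Section \ref{Sec-var} rules this factor out. We show that dependence ratios observed at different scales can be multiplied. The total dependence between past and future is bounded, so the contributions of the scales are summable.

In Section \ref{Sec-local} we derive local estimates from the central limit theorem by a recursion in total variation. Section \ref{Sec-cond} treats the conditioned walk, uniformly in its starting point. Theorem \ref{Thm-BRW} is proved in Section \ref{Sec-BRW} and the corollaries in Section \ref{Sec-ex}.

\subsection{Motivation and related work}
Conditioned limit theorems for products of random matrices were developed in \cite{GLP17,GQX1,GQX2}, following the method of Denisov and Wachtel \cite{DW15}. Those papers give exact equivalents in the centered case, which corresponds to $s=0$. We treat $s>0$ and obtain orders of magnitude.

The closest result to Theorem \ref{Thm-BRW} is due to Grama, Mentemeier and Xiao \cite{GMX22}. They prove that $(M_n-\lambda n)/\log n\to-\frac3{2s}$ in probability on $\mathrm{GL}(\bb V)$, assuming that $\mu$ has a density, which provides a dual Markov chain. They also treat the minimal position, which we do not. Martingales of branching walks on non-negative matrices are studied in \cite{GMX25}, and the linear speed on free products in \cite{KKKS26}.

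Large deviation principles for linear groups and hyperbolic spaces are proved in \cite{Ser19,BMSS23}. For proximal linear groups, the spectral gap of \cite{GL16} gives the analyticity of $\Lambda$ and exact large deviation asymptotics \cite{BM16,XGL20}.

Condition \eqref{E} is a form of the quasi-multiplicativity used by Feng and K\"aenm\"aki \cite{Fen09,FK11} to build Gibbs measures. Mixing properties of such measures were studied in \cite{Pir20,Mor21}, and Section \ref{Sec-Gibbs} follows these ideas. First-order differentiability of the pressure goes back to Heurteaux \cite{Heu98} for quasi-Bernoulli measures. On a free monoid, Theorem \ref{Thm-pressure} shows that the $L^q$-spectrum of any such measure is twice differentiable at every $q\neq0$.

Ibragimov \cite{Ibr75} obtained linear growth of the variance when the mixing coefficients are summable along powers of two. This cannot be assumed here, as $\psi$-mixing may be arbitrarily slow \cite{KO76}, and Lemma \ref{Lem-sum} replaces it. The use of a bounded monotone sequence in that lemma was suggested by the argument of Dekking and Host \cite{DH91}. Cutting a path at its maximum is a classical idea of Sparre Andersen, see also \cite{DDG13}. The barriers of Section \ref{Sec-BRW} are those of A\"id\'ekon and Shi \cite{AS10,Aid13}.

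\section{The change of measure}\label{Sec-Gibbs}

Until the end of Section \ref{Sec-BRW} we assume \eqref{E} and fix $s\in I_\mu$. The constants $c,C>0$ may change from line to line.

\subsection{A stationary measure}
A \emph{word} is a finite sequence $w=(g_1,\ldots,g_n)$. We put $|w|=n$ and $\ell(w)=\ell(g_n\cdots g_1)$, and we write $uv$ for $u$ followed by $v$. The product measure on words of length $n$ is denoted by $\mu^n$.

By \eqref{E}, there are $c_0>0$ and an integer $K_0$ such that, for all words $u,v$, the words $x\in\bb G^p$ satisfying
\begin{equation}\label{connector}
\ell(uxv)\geq\ell(u)+\ell(v)-K_0,\qquad \ell(x')\leq K_0\ \text{ for every prefix $x'$ of $x$},
\end{equation}
form a set of $\mu^p$-measure at least $c_0$. We call them \emph{connectors} from $u$ to $v$.

Let $Z_n(t)=\bb Ee^{t\ell(G_n)}$. Then $Z_{n+m}\leq Z_nZ_m$ and $Z_pZ_{n+m}\geq Z_{n+m+p}\geq c_0e^{-tK_0}Z_nZ_m$. By Fekete's lemma, $\Lambda$ is finite and
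\begin{equation}\label{Fekete}
1\leq Z_n(t)e^{-n\Lambda(t)}\leq c_0^{-1}e^{tK_0}Z_p(t),\qquad t\in I_\mu.
\end{equation}
Define
\[
\omega(w)=e^{s\ell(w)-|w|\Lambda(s)},\qquad W_n(dw)=\omega(w)\mu^n(dw),\qquad \delta(u,v)=\ell(u)+\ell(v)-\ell(uv).
\]
The \emph{defect} $\delta$ is non-negative, the masses of the $W_n$ lie in $[1,C]$, and
\begin{equation}\label{omega}
\omega(uv)=e^{-s\delta(u,v)}\omega(u)\omega(v).
\end{equation}

\begin{lemma}\label{Lem-Gibbs}
There is a shift-invariant probability measure $Q$ on $\bb G^{\bb Z}$ whose marginals $Q_n$ on $n$ consecutive letters satisfy $cW_n\leq Q_n\leq CW_n$ for all $n$.
\end{lemma}

\begin{proof}
Set
\[
q_N(w)=\frac1{N^2}\sum_{p\leq i,j<p+N}\iint\omega(uwv)\,\mu^i(du)\mu^j(dv).
\]
By \eqref{connector}--\eqref{omega}, $c\leq q_N/\omega\leq C$. Along a subsequence, $q_N/\omega$ converges weakly-$*$ in $L^\infty(\mu^n)$ for every $n\geq0$, to a function $q/\omega$. Both $\int q_N(wg)\mu(dg)$ and $\int q_N(gw)\mu(dg)$ differ from $q_N(w)$ by at most $C\omega(w)/N$. The measures $q\mu^n/q(\emptyset)$ are therefore consistent on both sides, and they define $Q$.
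\end{proof}

\subsection{Mixing}
Intervals of indices are understood as subsets of $\bb Z$. For $U\subset\bb Z$, let $\scr F_U$ be the $\sigma$-algebra of the letters indexed by $U$, and let $Q_U$ be their law. For disjoint $U,V$, put, when the density exists,
\[
\psi_{U,V}=\frac{dQ_{U\cup V}}{d(Q_U\otimes Q_V)},\qquad \chi(U,V)=\|\psi_{U,V}-1\|_{L^2(Q_U\otimes Q_V)}.
\]
Shrinking $U$ or $V$ replaces $\psi_{U,V}$ by a conditional expectation, so it decreases $\chi$. The number $\chi(U,V)$ bounds the correlation between any variable in $L^2(\scr F_U)$ and any variable in $L^2(\scr F_V)$.

Lemma \ref{Lem-Gibbs}, \eqref{omega} and \eqref{connector} give $C_0\geq1$ such that, for $U\subset(-\infty,i]$,
\begin{equation}\label{psi}
\psi_{U,V}\leq C_0\ \text{ if }V\subset(i,\infty),\qquad \psi_{U,V}\geq C_0^{-1}\ \text{ if }V\subset(i+p,\infty).
\end{equation}

\begin{lemma}\label{Lem-mix}
The sequence $\bar\chi(n)=\chi((-\infty,0],(n,\infty))$ tends to $0$.
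\end{lemma}

\begin{proof}
Let $A\in\bigcap_n\scr F_{(n,\infty)}$. By \eqref{psi}, $Q(A\cap B)\geq C_0^{-1}Q(A)Q(B)$ for every cylinder $B$, hence for every event $B$. Taking $B=A^c$ shows that the tail is trivial. For a fixed past, $\psi_{(-\infty,0],(n,\infty)}$ is a bounded reverse martingale in $n$ with mean $1$. It thus converges to $1$, and dominated convergence concludes.
\end{proof}

\subsection{The centered length}
By \eqref{omega}, the defect of any two adjacent blocks of letters satisfies $\EQ e^{s\delta}\leq C$. As $I_\mu$ is open, $|\ell(g_1)|$ has an exponential moment under $Q$. The sequence $\EQ\ell(G_n)$ is therefore subadditive, and superadditive up to a constant. So there is $\lambda\in\bb R$ with $0\leq\EQ\ell(G_n)-n\lambda\leq C$. We shall see that $\lambda=\Lambda'(s)$.

Put $S(w)=\ell(w)-\lambda|w|$. Write $S_{i,j}$ for the value of $S$ on the letters indexed by $(i,j]$, and $S_n=S_{0,n}$. Then
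\begin{equation}\label{defect}
S_{i,j}+S_{j,k}-S_{i,k}\geq0,\qquad \EQ e^{s(S_{i,j}+S_{j,k}-S_{i,k})}\leq C,\qquad i\leq j\leq k.
\end{equation}
We enlarge $K_0$ so that connectors also satisfy \eqref{connector} with $S$ in place of $\ell$. With $\Lambda_s^*=s\lambda-\Lambda(s)$,
\begin{equation}\label{untilt}
\mu^n=e^{-n\Lambda_s^*}e^{-sS}\,W_n.
\end{equation}
Let $\upsilon_n^2=\Var_QS_n$.

\begin{lemma}\label{Lem-dich}
If $(\ell,\mu)$ is non-degenerate, then $\upsilon_n\to\infty$, and $\upsilon_{kn}^2/\upsilon_n^2\to k$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that $(\upsilon_n)$ is bounded, so that $(S_n)$ is bounded in $L^2(Q)$. Take $E\subset\bb G^m$ with $Q_m(E)>0$, and let $E_i$ be the event that the letters indexed by $(i,i+m]$ form a word of $E$. For $0\leq i\leq n-m$, write
\[
S_n=S_i+S_{i,i+m}+S_{i+m,n}-\Delta,\qquad \Delta\geq0.
\]
By \eqref{omega}, $\EQ(e^{s\Delta}\mid E_i)\leq C$. By \eqref{psi}, $\EQ(|S_i|+|S_{i+m,n}|\mid E_i)\leq C$. Hence $|\EQ(S_n\mid E_i)-\EQ(S_m\mid E_0)|\leq C$, with $C$ independent of $E,m,i,n$.

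Average over $i$ and let $n\to\infty$. The average of $\one_{E_i}/Q_m(E)$ tends to $1$ in $L^2$ by Lemma \ref{Lem-mix}, so $|\EQ(S_m\mid E_0)|\leq C$. As $E$ and $m$ are arbitrary and $Q_m$ is equivalent to $\mu^m$, the pair $(\ell,\mu)$ is degenerate.

Thus $(\upsilon_n)$ is unbounded. For $n\geq m+p$, the lower bound in \eqref{psi} gives $\Var_Q(S_m+S_{m+p,n})\geq\upsilon_m^2/C_0$. So $\upsilon_n\geq c\upsilon_m-C$, and $\upsilon_n\to\infty$.

Finally fix $q$. Up to an error bounded in $L^2$ as $n\to\infty$, $S_{kn}$ is a sum of $k$ copies of $S_{n-q}$ with pairwise correlations at most $\bar\chi(q)$ in absolute value. Since $|\upsilon_n-\upsilon_{n-q}|\leq Cq$, it remains to let $n\to\infty$ and then $q\to\infty$.
\end{proof}

In Sections \ref{Sec-var}--\ref{Sec-cond} the pair $(\ell,\mu)$ is non-degenerate.

\section{Linear growth of the variance}\label{Sec-var}

This section is devoted to the following statement.

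\begin{proposition}\label{Prop-CLT}
There is $\upsilon\in(0,\infty)$ such that $\upsilon_n^2/n\to\upsilon^2$. Moreover,
\begin{equation}\label{moments}
\|S_n\|_{L^j(Q)}\leq Cj\sqrt n,\qquad j,n\geq1,
\end{equation}
and under $Q$ the linearly interpolated process $(S_{nt}/\upsilon\sqrt n)_{0\leq t\leq1}$ converges in law to Brownian motion.
\end{proposition}

\subsection{Summability over dyadic scales}
Put $\theta=2^{-1/3}$ and, for $0\leq j\leq k$,
\[
\chi_{j,k}=\chi\big((-2^k,0],\,(2^j,2^j+2^k]\big)\leq C_0.
\]
The next lemma uses only stationarity and \eqref{psi}.

\begin{lemma}\label{Lem-sum}
We have $\sum_{0\leq j\leq k}\theta^{k-j}\chi_{j,k}<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: markers.} For $i\in\bb Z$, let $Q^i=Q_{(-\infty,i]}\otimes Q_{(i+p,\infty)}$ be the measure cut at $i$. A \emph{marker} on a finite interval $I$ is a family $\varphi=(\varphi_i)$, indexed by the $i$ with $(i,i+p]\subset I$, of non-negative functions $\varphi_i\in L^2(\scr F_{I\setminus(i,i+p]})$, not all zero. Its \emph{total} and its \emph{ratio} are
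\[
\Phi=\sum_i\varphi_i,\qquad \varrho(\varphi)=\frac{\sum_i\int\varphi_i\,dQ^i}{\EQ\Phi}.
\]
By \eqref{psi}, $\varrho(\varphi)\in[C_0^{-1},C_0]$. A marker is \emph{spread} if $\Var_Q\Phi\leq(\EQ\Phi)^2$. Constant markers are spread.

For $2^n\geq p$, let $\varrho_n^+$ and $\varrho_n^-$ be the supremum and the infimum of the ratios of spread markers on an interval of length $2^n$. These sequences are monotone and bounded. Therefore
\begin{equation}\label{dn}
d_n:=(\varrho^+_{n+1}-\varrho^+_n)+(\varrho^-_n-\varrho^-_{n+1})\geq0,\qquad\sum_nd_n<\infty.
\end{equation}

Given a marker on an interval of length $L$, average it with its translate by $2L$. The result is a marker on an interval of length $4L$, with the same ratio and the same mean total. The variance of the total is multiplied by at most $(1+\bar\chi(L))/2$, which is at most $2^{-1/2}$ for large $L$. We call this operation \emph{doubling}.

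\emph{Step 2: a weakly correlated block.} Fix an integer $h\geq3$, to be chosen in Step 5, and let $k\geq j\geq j_0$, where $j_0$ is large depending on $h$. In Steps 2--4 the constants do not depend on $h,j,k$. Put
\[
U=(-2^k,0],\qquad J=(2^{j-2},3\cdot2^{j-2}],\qquad V=(2^j,2^j+2^k].
\]
We have $\psi_{J,U\cup V}=\psi_{U,J\cup V}\,\psi_{J,V}/\psi_{U,V}$, and the three factors lie in $[C_0^{-1},C_0]$. It follows that $\chi(J,U\cup V)\leq C\chi_{j-2,k+1}$.

The interval $J$ contains $2^{h-2}$ intervals $B_b$ of length $2^{j-h}$, separated by gaps of that length. We may assume that $\bar\chi(2^{j-h})\leq2^{-h}$. If $X\in L^2(\scr F_J)$ is centered and $X_b=\EQ(X\mid\scr F_{B_b})$, then
\[
\sum_b\|X_b\|_2^2=\EQ\Big(X\sum_bX_b\Big)\leq\|X\|_2\Big(2\sum_b\|X_b\|_2^2\Big)^{1/2},
\]
so that $\sum_b\|X_b\|_2^2\leq2\|X\|_2^2$. Apply this to $X=\psi_{J,U\cup V}-1$ with the letters of $U\cup V$ fixed, and then integrate over those letters. We find that one of the intervals, call it $B$, satisfies
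\begin{equation}\label{eta}
\eta:=\chi(B,U\cup V)\leq C2^{-h/2}\chi_{j-2,k+1}.
\end{equation}

\emph{Step 3: ratios multiply.} Let $\varphi$ be a spread marker on $B$ with $\EQ\Phi=1$, and let $\Pi=Q_U\otimes Q_V$. Define probability densities $F,\widehat F$ with respect to $\Pi$ by
\[
\int_EF\,d\Pi=\EQ(\Phi\one_E),\qquad \varrho(\varphi)\int_E\widehat F\,d\Pi=\sum_i\int\varphi_i\one_E\,dQ^i,\qquad E\in\scr F_{U\cup V}.
\]
We claim that
\begin{equation}\label{FF}
c\leq F\leq C,\qquad\|F-\psi_{U,V}\|_{L^2(\Pi)}\leq C\eta,\qquad\|\widehat F-1\|_{L^2(\Pi)}\leq C\eta.
\end{equation}
The first two assertions follow from $F=\psi_{U,V}\,\EQ(\Phi\mid\scr F_{U\cup V})$, from the bounds on $\psi_{B,U\cup V}$ and from $\Var_Q\Phi\leq1$.

For the third, let $\psi_i'=\psi_{U,B\cap(-\infty,i]}$ and $\psi_i''=\psi_{B\cap(i+p,\infty),V}$. With the letters of $U\cup V$ fixed, and integrating over those of $B$,
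\[
\varrho(\varphi)|\widehat F-1|=\Big|\sum_i\int\varphi_i(\psi_i'\psi_i''-1)\,dQ^i\Big|\leq C\int\Phi\,\sup_i\big(|\psi_i'-1|+|\psi_i''-1|\big)\,dQ_B.
\]
Under $Q_B$, the $\psi_i'$ are conditional expectations of $\psi_{U,B}$ along an increasing family of $\sigma$-algebras. The $\psi_i''$ are conditional expectations of $\psi_{B,V}$ along a decreasing family. The Cauchy--Schwarz inequality and Doob's inequality give $\|\widehat F-1\|_{L^2(\Pi)}\leq C(\chi(U,B)+\chi(B,V))\leq C\eta$.

\emph{Step 4: an extremal marker.} Let $r\geq0$ be an integer and let $E\in\scr F_{U\cup V}$ satisfy $\Pi(E)\geq2^{-r}$. The family $(\varphi_i\one_E)$, completed by zeros, is a marker on an interval of length $2^{k+2}$. Its total has mean at least $c\Pi(E)$ and second moment at most $C\Pi(E)$. After $2r+C$ doublings it is spread. Hence, for a fixed integer $n_1$,
\begin{equation}\label{ratio}
\varrho^-_{k+4r+n_1}\leq\varrho(\varphi)\,\frac{\int_E\widehat F\,d\Pi}{\int_EF\,d\Pi}\leq\varrho^+_{k+4r+n_1}.
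\end{equation}
Given $\ee>0$, choose $\varphi$ with $\varrho(\varphi)\geq\varrho^+_{j-h}-\ee$, and put $D_r=\ee+\sum_{n=j-h}^{k+4r+n_1}d_n$. By \eqref{ratio},
\[
\int_E(\widehat F-F)\,d\Pi\leq C_1D_r\,\Pi(E)\qquad\text{whenever }\Pi(E)\geq2^{-r}.
\]
So the event $E_r=\{\widehat F-F>C_1D_r\}$ has $\Pi(E_r)<2^{-r}$. Almost surely, $(\widehat F-F)_+\leq C_1D_0+C_1\sum_rD_{r+1}\one_{E_r}$. Together with \eqref{FF}, this gives
\[
\|(1-\psi_{U,V})_+\|_{L^2(\Pi)}\leq C\eta+C\sum_{r\geq0}2^{-r/2}D_r.
\]
Choosing instead $\varphi$ with $\varrho(\varphi)\leq\varrho^-_{j-h}+\ee$ gives the same bound for $(\psi_{U,V}-1)_+$. We let $\ee\to0$ and use \eqref{eta}:
\begin{equation}\label{recursion}
\chi_{j,k}\leq C_22^{-h/2}\chi_{j-2,k+1}+C\sum_{n\geq j-h}2^{-(n-k)_+/8}d_n .
\end{equation}

\emph{Step 5: summation.} Choose $h$ with $C_22^{-h/2}\theta^{-3}\leq\frac12$, and let $T_N=\sum_{j\leq k\leq N}\theta^{k-j}\chi_{j,k}$. The terms with $j<j_0$ have a bounded sum, and $T_{N+1}\leq T_N+C$. For each $n$,
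\[
\sum_{j\leq n+h}\ \sum_{k\geq j}\theta^{k-j}2^{-(n-k)_+/8}\leq\sum_{i\geq0}\theta^i(h+i+C)<\infty.
\]
By \eqref{recursion} and \eqref{dn}, we get $T_N\leq\frac12T_{N+1}+C\leq\frac12T_N+C$. Hence $(T_N)$ is bounded.
\end{proof}

\subsection{The invariance principle}

\begin{proof}[Proof of Proposition \ref{Prop-CLT}]
By Lemma \ref{Lem-dich}, for large $k$ and all $j\leq k$ we have $\upsilon_{2^j}\leq C\theta^{k-j}\upsilon_{2^k}$ and $\upsilon_{2^k}\geq c\theta^{-k}$. By \eqref{defect}, $S_{2^k}$ differs from $\sum_{j<k}S_{2^j,2^{j+1}}$ by $O(k)$ in $L^2$. Therefore
\[
|\Cov_Q(S_{-2^k,0},S_{2^k})|\leq C\upsilon_{2^k}^2\Big(k\theta^k+\sum_{j<k}\theta^{k-j}\chi_{j,k}\Big).
\]
Also $\upsilon_{2^{k+1}}^2=2\upsilon_{2^k}^2+2\Cov_Q(S_{-2^k,0},S_{2^k})+O(\upsilon_{2^k})$. By Lemma \ref{Lem-sum}, the numbers $\upsilon_{2^{k+1}}^2/(2\upsilon_{2^k}^2)-1$ are absolutely summable. Thus $2^{-k}\upsilon_{2^k}^2$ has a limit $\upsilon^2\in(0,\infty)$.

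The binary expansion of $n$ and \eqref{defect} give $\upsilon_n\leq C\sqrt n$. Fix $L$ and write $n=m2^k+n'$, with $2^L\leq m<2^{L+1}$ and $0\leq n'<2^k$. Then $\upsilon_n=\upsilon_{m2^k}+O(2^{-L/2}\sqrt n)$. Using Lemma \ref{Lem-dich} and letting $L\to\infty$, we obtain $\upsilon_n^2/n\to\upsilon^2$.

For \eqref{moments}, put $b_j=(j!/(70C_0j^2))^{1/j}$, so that $b_j\asymp j$. We show by induction on $n$ that $\|S_n\|_j\leq Kb_j\sqrt n$ for all $j$. If $K$ is large, this holds for $j\leq2$ and all $n$, and for $n=1$ and all $j$. Let $n\geq2$, $j\geq3$ and $m=\lfloor n/2\rfloor$. The binomial formula, \eqref{psi} and the induction hypothesis give
\[
\EQ|S_m+S_{m,2m}|^j\leq(Kb_j\sqrt m)^j\Big(2+\frac1{70}\sum_{i=1}^{j-1}\frac{j^2}{i^2(j-i)^2}\Big)\leq2.1\,(Kb_j\sqrt m)^j.
\]
Since $2.1^{1/3}/\sqrt2<0.92$, \eqref{defect} yields $\|S_n\|_j\leq0.92\,Kb_j\sqrt n+Cj$. For large $K$ this closes the induction.

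Next cut $(0,n]$ into $k_n$ equal blocks separated by gaps of length about $n^{1/4}$, where $k_n\to\infty$ slowly. By \eqref{defect}, $S_n$ is the sum of the values of $S$ on the blocks, up to $o(\sqrt n)$ in $L^2$. By Lemma \ref{Lem-mix}, the joint law of the blocks is within $o(1)$ of a product law in total variation. Lyapunov's theorem and \eqref{moments} give the central limit theorem. The same argument gives the finite-dimensional distributions. Tightness follows from $\EQ|S_k-S_i|^4\leq C(k-i)^2$, a consequence of \eqref{defect} and \eqref{moments}.
\end{proof}

\subsection{Regularity of the pressure}

\begin{proof}[Proof of Theorem \ref{Thm-pressure}, except \eqref{BR}]
Let $R(t)=\Lambda(s+t)-\Lambda(s)-t\lambda$. By \eqref{Fekete} and Lemma \ref{Lem-Gibbs}, uniformly in $n$ and in $t$ near $0$,
\begin{equation}\label{mgf}
|nR(t)-\log\EQ e^{tS_n}|\leq C_3.
\end{equation}
The function $R$ is convex and vanishes at $0$. It is non-negative by Jensen's inequality, hence monotone on each side of $0$.

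By \eqref{moments}, $\EQ e^{xS_n/\sqrt n}$ is bounded in $n$ for small $|x|$, so $R(t)=O(t^2)$. By \eqref{mgf}, it is then bounded for large $n$ for every real $x$, and so it converges to $e^{\upsilon^2x^2/2}$. Consequently
\[
\limsup_{n\to\infty}|nR(x/\sqrt n)-\upsilon^2x^2/2|\leq C_3.
\]
Letting $x\to\pm\infty$ gives $R(t)\sim\upsilon^2t^2/2$. In particular $\Lambda'(s)=\lambda$. As $s$ is arbitrary, $\Lambda$ is differentiable on $I_\mu$. By convexity, $R'(t)$ lies between the slopes of $R$ from $(1-\ee)t$ to $t$ and from $t$ to $(1+\ee)t$. Hence $R'(t)\sim\upsilon^2t$, that is, $\Lambda''(s)=\upsilon^2$.

The derivative of $\Lambda_s^*$ is $s\Lambda''(s)>0$. Letting $t\to0$ and then $n\to\infty$ in \eqref{Fekete} gives $\Lambda(0+)=0$. Since $s\Lambda'(s)$ lies between $2\Lambda(s)-2\Lambda(s/2)$ and $\Lambda(2s)-\Lambda(s)$, we get $\Lambda_s^*\to0$ as $s\to0$.
\end{proof}

\section{Local estimates without conditioning}\label{Sec-local}

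Let $P_n$ be the law of $S_n$ under $Q$, and let $\gamma_t$ be the centered Gaussian law with variance $t$. We identify absolutely continuous measures with their densities and write $\|\cdot\|_1$ for the total variation norm. We shall prove the following bounds.

\begin{proposition}\label{Prop-local}
For all $n\geq1$, all $x\in\bb R$ and all words $u,v$,
\begin{equation}\label{local-up}
\int\omega(uwv)\one_{\{S(uwv)\in[x,x+1]\}}\,\mu^n(dw)\leq\frac{C}{\sqrt n}\,\omega(u)\omega(v).
\end{equation}
Moreover, there are $A,r,c>0$ such that, for $n$ large, $n_1,n_2\in[n/4,n]$ and $|x|\leq\upsilon\sqrt n$,
\begin{equation}\label{local-low}
(W_{n_1}\otimes W_{n_2})\Big(|S(w_1)+S(w_2)-x|\leq r,\ \max_{i=1,2}\max_{k\leq n_i}S_k(w_i)\leq A\sqrt n\Big)\geq\frac c{\sqrt n}.
\end{equation}
\end{proposition}

The central limit theorem describes $P_n$ at scale $\sqrt n$. The next lemma descends to a bounded scale.

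\begin{lemma}\label{Lem-TV}
For every $\ee>0$ there is $t\geq1$ such that $\|P_n*\gamma_t-\gamma_{\upsilon^2n}\|_1\leq\ee$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\ee\leq1/169$. Choose $q$ with $\bar\chi(q)\leq\ee$, and $\eta>0$ with $\|\gamma_{\upsilon^2+\eta}-\gamma_{\upsilon^2+2\eta}\|_1\leq\ee$. Take a large integer $m$ and put
\[
t=\eta m,\qquad e_n=\|(P_n-\gamma_{\upsilon^2n})*\gamma_t\|_1.
\]
If $n-i-j\in\{q,q+1\}$, then $\EQ|S_n-S_i-S_{n-j,n}|\leq C(q+1)$. Translating $\gamma_{t'}$ by $y$ changes it by at most $|y|/\sqrt{t'}$ in norm. So, for $m$ large,
\begin{equation}\label{cut}
\|(P_n-P_i*P_j)*\gamma_{t'}\|_1\leq2\ee,\qquad t'\geq t.
\end{equation}
By the central limit theorem and Scheff\'e's lemma, for every $c>0$,
\begin{equation}\label{Scheffe}
\|(P_n-\gamma_{\upsilon^2n})*\gamma_{cn}\|_1\to0.
\end{equation}
Thus, for $m$ large, $e_n\leq\ee$ when $m\leq n\leq3m$. In particular $\|P_m*(\gamma_t-\gamma_{2t})\|_1\leq3\ee$. Applying \eqref{cut} with $i=m$, we obtain
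\[
\|P_n*(\gamma_t-\gamma_{2t})\|_1\leq7\ee,\qquad n\geq m+q.
\]
For these $n$ we also have $\|\gamma_{\upsilon^2n}*(\gamma_t-\gamma_{2t})\|_1\leq\ee$.

Now let $n>3m$ and $i=\lfloor(n-q)/2\rfloor\geq m$. We may assume that $\|\gamma_{\upsilon^2n}-\gamma_{2\upsilon^2i}\|_1\leq\ee$. Replacing $\gamma_t$ by $\gamma_{2t}$ and using \eqref{cut},
\[
e_n\leq11\ee+\|(P_i*P_i-\gamma_{2\upsilon^2i})*\gamma_{2t}\|_1\leq11\ee+e_i^2+2\|(P_i-\gamma_{\upsilon^2i})*\gamma_{\upsilon^2i}\|_1.
\]
The last term is at most $\ee$ by \eqref{Scheffe}. By induction, $e_n\leq13\ee$ for all $n\geq m$. Since $\|\gamma_{\upsilon^2n+t}-\gamma_{\upsilon^2n}\|_1\to0$ and $\ee$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-local}]
Let $i=\lfloor n/2\rfloor$ and $j=n-i$. Splitting according to the integer part of the defect in \eqref{omega}, we get, for $b\geq1$,
\[
P_n([x,x+b])\leq C\sum_{z\geq0}e^{-sz}(P_i*P_j)([x+z,x+z+b+1]).
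\]
For any probability measure $P$, the quantities $t^{-1/2}\sup_xP([x,x+\sqrt t])$, $\|P*\gamma_t\|_\infty$ and $\|P*\gamma_{2t}\|_\infty$ agree up to absolute factors. Take $\ee,t$ as in Lemma \ref{Lem-TV} and put $H_n=\|P_n*\gamma_t\|_\infty$. For large $n$,
\[
H_n\leq C_4\|(P_i*\gamma_t)*(P_j*\gamma_t)\|_\infty\leq C_4\big(\|\gamma_{\upsilon^2i}\|_\infty+\ee H_j\big),
\]
where $C_4$ does not depend on $\ee$ or $t$. Choose $\ee=1/(4C_4)$. Then $\sqrt nH_n\leq C+\frac12\sqrt jH_j$, whence
\begin{equation}\label{conc}
\sup_xP_n([x,x+1])\leq C/\sqrt n.
\end{equation}
To get \eqref{local-up}, split according to the integer part $z$ of $S(u)+S(w)+S(v)-S(uwv)$. Then $\omega(uwv)\leq e^{-sz}\omega(u)\omega(w)\omega(v)$, and $S(w)$ lies in an interval of length $2$ determined by $u,v,x,z$. Apply \eqref{conc} and sum over $z$.

We turn to \eqref{local-low}. On $J=[-2\upsilon\sqrt n,2\upsilon\sqrt n]$, the densities $\gamma_{\upsilon^2n_i}$ are at least $c_1/(\upsilon\sqrt n)$, with $c_1$ absolute. Let $P_i'$ be the law of $S_{n_i}$ restricted to the event $\{\max_{k\leq n_i}S_k\leq A\sqrt n\}$. By Lemma \ref{Lem-TV} and Proposition \ref{Prop-CLT}, we can fix $t$ and $A$ so that $\|P_i'*\gamma_t-\gamma_{\upsilon^2n_i}\|_1\leq c_1/4$ for large $n$.

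Then $P_i'*\gamma_t\geq c_1/(2\upsilon\sqrt n)$ on $J$, outside a set of Lebesgue measure at most $\upsilon\sqrt n/2$. Convolving the two densities, we find
\[
\int\gamma_{2t}(x-y)\,(P_1'*P_2')(dy)\geq\frac{c_1^2}{4\upsilon\sqrt n},\qquad|x|\leq\upsilon\sqrt n.
\]
By \eqref{conc}, the region $|x-y|>r$ contributes at most half of this bound when $r$ is large. As $\gamma_{2t}$ is bounded, \eqref{local-low} follows.
\end{proof}

\begin{proof}[Proof of \eqref{BR}]
By \eqref{untilt}, the probability equals $e^{-n\Lambda_s^*}\int_{\{S\geq0\}}e^{-sS}dW_n$. The upper bound follows from \eqref{conc}. For the lower bound, apply \eqref{local-low} with $n_1+n_2=n-p$ and $x=r+K_0$, and insert a connector from $w_1$ to $w_2$. This gives $W_n(0\leq S\leq2r+2K_0)\geq c/\sqrt n$.
\end{proof}

\section{Estimates for the conditioned walk}\label{Sec-cond}

A particle of the branching walk starts from the position of its parent, so we need estimates for an arbitrary initial word $a$. Define
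\[
S^a(w)=S(aw)-S(a),\qquad W_n^a(dw)=\frac{\omega(aw)}{\omega(a)}\,\mu^n(dw)\leq W_n(dw).
\]
Let $S_k^a$ be the value of $S^a$ on the first $k$ letters. If $w=uv$ with $|u|=k$, then $W_n^a(dw)=W_k^a(du)W_{n-k}^{au}(dv)$. The goal of this section is the following pair of bounds.

\begin{proposition}\label{Prop-up}
For every word $a$ and all $n\geq1$, $0\leq i\leq n/3$, $z\geq0$ and $x\in\bb R$,
\[
W_n^a\Big(\max_{k\leq i}S_k^a\leq z,\ \max_{n-i\leq k\leq n}S_k^a\leq S_n^a+z,\ S_n^a\in[x,x+1]\Big)\leq\frac{C(1+z)^2}{(1+i)\sqrt n}.
\]
\end{proposition}

\begin{proposition}\label{Prop-low}
There are $K,c,n_0>0$ such that, for every word $a$, all $n\geq n_0$ and all $y\in[0,n^{1/3}]$,
\[
W_n^a\Big(\max_{k\leq n/2}S_k^a\leq K,\ \max_{n/2<k\leq n}S_k^a\leq K-y,\ S_n^a\geq-K-y\Big)\geq cn^{-3/2}.
\]
\end{proposition}

\subsection{The product of two persistence probabilities}
For $z\geq0$, consider the sets of words of length $n$
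\[
D_n(z)=\{S_k\leq z\text{ for }0\leq k\leq n\},\qquad A_n(z)=\{S_{k,n}\geq-z\text{ for }0\leq k\leq n\}.
\]
Put $\pi_n^-(z)=Q_n(D_n(z))$ and $\pi_n^+(z)=Q_n(A_n(z))$. Both decrease in $n$ and increase in $z$.

\begin{lemma}\label{Lem-prod}
For all $n\geq0$ and $z\geq0$, we have $\pi_n^-(z)\pi_n^+(z)\leq C(1+z)^2/(1+n)$.
\end{lemma}

\begin{proof}
Write $\pi_n=\pi_n^-(z)\pi_n^+(z)$. On $D_m(z)\cap A_m(z)$ we have $|S_m|\leq z$. Fixing the first and the last $\lfloor m/3\rfloor$ letters and applying \eqref{local-up} to the others gives
\begin{equation}\label{bridge}
Q_m\big(D_m(z)\cap A_m(z)\big)\leq C(1+z)m^{-1/2}\pi_{\lfloor m/3\rfloor}.
\end{equation}

Call $i$ a \emph{peak} if the word indexed by $(i-n,i]$ is in $A_n(z)$ and the word indexed by $(i+p,i+p+n]$ is in $D_n(z)$. By \eqref{psi}, this event has probability $\asymp\pi_n$. Let $N$ be the number of peaks in $[1,n]$.

If $i$ and $i'=i+p+m$ are two of these peaks, with $m\geq1$, then the word indexed by $(i+p,i']$ lies in $D_m(z)\cap A_m(z)$. Keeping also the constraints before $i$ and after $i'+p$, we see from \eqref{psi} that the probability of this pair is at most $C\pi_n$ times \eqref{bridge}. For close pairs we use the probability of a single peak. Thus, for any $m_0\geq3$,
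\[
c(n\pi_n)^2\leq(\EQ N)^2\leq\EQ N^2\leq Cn\pi_n\Big(m_0+(1+z)\sum_{m_0<m\leq n}m^{-1/2}\pi_{\lfloor m/3\rfloor}\Big).
\]
With $X_n=\max_{m\leq n}m\pi_m$, this yields $X_n\leq Cm_0+C(1+z)m_0^{-1/2}X_n$. Take for $m_0$ a large multiple of $(1+z)^2$.
\end{proof}

\subsection{Cancellation against the initial word}
Cancellation against $a$ helps $S^a$ to stay low, and we must show that it does not help much. Put
\[
\bar\pi_n(y)=\sum_{z=0}^\infty e^{-sz/2}\pi_n^-(y+z),\qquad y\geq0.
\]
Then $\bar\pi_n(y+z)\leq e^{sz/2}\bar\pi_n(y)$ for integers $z\geq0$. By Lemma \ref{Lem-prod},
\begin{equation}\label{prodbar}
\bar\pi_n(y)\pi_n^+(y)\leq C(1+y)^2/(1+n).
\end{equation}
For an integer $L\geq1$, let $T_L$ be the first $k$ at which the defect $S_k-S_k^a$ is at least $L$.

\begin{lemma}\label{Lem-init}
For every word $a$ and all $n\geq0$, $y\geq0$ and $L\geq1$,
\[
W_n^a\Big(\max_{k\leq n}S_k^a\leq y\Big)\leq C\bar\pi_n(y),\qquad W_n^a\Big(\max_{k\leq n}S_k^a\leq y,\ T_L\leq n\Big)\leq Ce^{-sL/2}\bar\pi_n(y).
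\]
\end{lemma}

\begin{proof}
Suppose that the first bound holds with a constant $\Theta\geq1$ for all lengths less than $n$, all $a$ and all $y$. This is so for length $0$.

Consider the words counted in the second bound for which $T_L=k$ and $S_k-S_k^a\in[z,z+1)$, where $1\leq k\leq n$ and $z\geq L$ is an integer. Let $E_{k,z}$ be the set of their possible prefixes $u$ of length $k$. Such a prefix lies in $D_k(y+z+1)$ and satisfies $\omega(au)\leq e^{-sz}\omega(a)\omega(u)$. Along the rest of the word, $S^{au}$ stays below $y+z+1-S(u)$. For fixed $z$, the $W_n^a$-measure of these words is therefore at most
\begin{equation}\label{init1}
\Theta e^{-sz}\sum_{k=1}^n\int_{E_{k,z}}\bar\pi_{n-k}\big(y+z+1-S(u)\big)\,W_k(du).
\end{equation}

Let $y'\geq y+z+1$, $u\in E_{k,z}$ and $v\in D_{n-k}(y'-S(u))$. If $x$ is a connector from $u$ to $v$, then $uxv\in D_{n+p}(y'+K_0)$ and $\omega(uxv)\geq c\,\omega(u)\omega(v)$. Different values of $k$ give different words, because $k=T_L(uxv)$. Hence
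\[
\sum_{k=1}^n\int_{E_{k,z}}\pi^-_{n-k}\big(y'-S(u)\big)\,W_k(du)\leq C\pi_n^-(y'+K_0).
\]
So \eqref{init1} is at most $C\Theta e^{-sz}\bar\pi_n(y+z+1+K_0)\leq C\Theta e^{-sz/2}\bar\pi_n(y)$. Summing over $z\geq L$,
\begin{equation}\label{init2}
W_n^a\Big(\max_{k\leq n}S_k^a\leq y,\ T_L\leq n\Big)\leq C_5\Theta e^{-sL/2}\bar\pi_n(y).
\end{equation}

The words with $\max_kS_k^a\leq y$ and $T_L>n$ lie in $D_n(y+L)$, so their measure is at most $C_5e^{sL/2}\bar\pi_n(y)$. Here $C_5\geq1$ does not depend on $\Theta$. Fix $L_0$ with $C_5e^{-sL_0/2}\leq\frac12$ and take $\Theta=2C_5e^{sL_0/2}$. The induction then closes, and \eqref{init2} is the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-up}]
By subadditivity, $S_{k,n}\geq S_n^a-S_k^a$. So the last $i$ letters form a word $v\in A_i(z)$. Let $u$ be the word formed by the first $i$ letters. Apply \eqref{local-up} to the $n-2i$ letters between $au$ and $v$, and then Lemma \ref{Lem-init} to $u$. The measure is at most $Cn^{-1/2}\bar\pi_i(z)\pi_i^+(z)$, and \eqref{prodbar} concludes.
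\end{proof}

\subsection{Construction of excursions}

\begin{proof}[Proof of Proposition \ref{Prop-low}]
Let $A,r$ be as in \eqref{local-low}. Put $N=\lfloor n/10\rfloor$ and $H=10A+2\upsilon$. By Proposition \ref{Prop-CLT}, the set
\[
F=\Big\{\big|S_k-H\sqrt N\,(1-|2k/N-1|)\big|\leq\tfrac14\upsilon\sqrt N\ \text{ for }0\leq k\leq N\Big\}
\]
satisfies $W_N(F)\geq c_2>0$ for large $n$. For a word of $F$, let $j$ be the first time at which $S_k$ is maximal. Then $N/4\leq j\leq3N/4$. Write the word as $uv$ with $|u|=j$. We have $u\in A_j(0)$, and $S_k^u(v)\leq0$ for all $k$.

Apply Lemma \ref{Lem-init} with initial word $u$. By \eqref{prodbar}, the words of $F$ for which $S_k(v)-S_k^u(v)\geq L$ for some $k$ have measure at most
\[
Ce^{-sL/2}\sum_{N/4\leq j\leq3N/4}\pi_j^+(0)\bar\pi_{N-j}(0)\leq Ce^{-sL/2}.
\]
Fix $L$ so that this is at most $c_2/2$. For large $n$, all other words of $F$ have $u\in E_j$ and $v\in E_j'$, where
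\begin{align*}
E_j&=\Big\{u\in\bb G^j:\max_kS_k(u)=S(u),\ |S(u)-H\sqrt N|\leq\tfrac13\upsilon\sqrt N\Big\},\\
E_j'&=\Big\{v\in D_{N-j}(L):|S(v)+H\sqrt N|\leq\tfrac23\upsilon\sqrt N\Big\}.
\end{align*}
By \eqref{omega}, there is therefore an index $j$ with $W_j(E_j)W_{N-j}(E_j')\geq c/n$.

We now use these pieces in the opposite order. Choose $n_1,n_2\in[n/4,n]$ with $n_1+n_2=n-N-4p$. For $u\in E_j$ and $v\in E_j'$, the number $x=-y-S(u)-S(v)$ satisfies $|x|\leq\upsilon\sqrt n$. Take $(w_1,w_2)$ in the set \eqref{local-low} for this $x$, and form
\[
w=x_1\,v\,x_2\,w_1\,x_3\,w_2\,x_4\,u .
\]
Here each $x_i$ is a connector from everything that precedes it, including $a$, to the next piece. By \eqref{connector} and \eqref{local-low}, these words have $W_n^a$-measure at least $cn^{-3/2}$, and $S^a(w)\geq-y-r-4K_0$.

It remains to bound $S^a$ on the prefixes of $w$, which we do by subadditivity. A prefix of $x_1v$ has length at most $n/2$ and value at most $K_0+L$. A longer prefix that ends before $u$ has value at most $S(v)+2A\sqrt n+4K_0\leq-y$. A prefix that ends in $u$ has value at most
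\[
S(v)+S(w_1)+S(w_2)+S(u)+4K_0\leq-y+r+4K_0 .
\]
The proposition holds with $K=L+r+4K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-cond}]
By \eqref{untilt}, we must estimate the $W_n$-integral of $e^{-sS_n}$ over $\{\max_kS_k\leq t,\ S_n\geq-t\}$. For the upper bound, use Proposition \ref{Prop-up} with $z=2t$ and $i=\lfloor n/3\rfloor$, and sum over unit intervals. For the lower bound, use Proposition \ref{Prop-low} with $y=0$, and take $t_0=K$.
\end{proof}

\section{The maximal displacement}\label{Sec-BRW}

We work under the assumptions of Theorem \ref{Thm-BRW}. The pair $(\ell,\mu)$ is non-degenerate, since otherwise $(\log\mm+\Lambda(t))/t$ would be strictly decreasing. By Theorem \ref{Thm-pressure}, the minimum equals $\lambda=\Lambda'(s)$, and $\Lambda_s^*=\log\mm$.

Let $w_\xi$ be the word of labels leading to $\xi$. Since $\omega(aw)/\omega(a)=\mm^{|w|}e^{sS^a(w)}$, we have the many-to-one formula
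\begin{equation}\label{many}
\bb E\sum_{|\xi|=n}f(w_\xi)=\int e^{-sS^a}f\,dW_n^a
\end{equation}
for every word $a$ and every measurable $f\geq0$. We write $S(\xi)=S(w_\xi)$, and likewise for $S^a$. Put $y_n=\frac3{2s}\log n$.

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{tail}]
Consider the particles with $S(\xi)>z$ whose ancestors all have $S\leq z$. By \eqref{many} and Lemma \ref{Lem-Gibbs}, their expected number, over all generations, is at most $Ce^{-sz}Q(\sup_kS_k>z)\leq Ce^{-sz}$. So we may restrict attention to ancestral lines that stay below $z$.

Let $\xi$ have such a line, with $|\xi|=n$ and $S(\xi)\geq z-y_n$. Let $j$ be a time at which $S_k$ is maximal over $n/2\leq k\leq n$. Define the integer $h\in[0,y_n]$ by $S_j\in z-y_n+[h,h+1)$. Put $i_j=\min(j-\lceil n/2\rceil,\lfloor j/3\rfloor)$. By Proposition \ref{Prop-up}, the possible prefixes of length $j$ have $W_j$-measure at most
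\begin{equation}\label{first}
\frac{C(1+z)^2}{(1+i_j)\sqrt n}.
\end{equation}
After such a prefix $a$, the values $S_k^a$ are non-positive and the final one is at least $-h-1$. For $j<n$, the same proposition bounds the $W_{n-j}^a$-measure of these continuations by
\begin{equation}\label{second}
C(1+h)^3(n-j)^{-3/2}.
\end{equation}
We distinguish three ranges of $(j,h)$.

If $j\geq3n/4$ and $n-j\leq e^{sh/2}$, we count the ancestors in generation $j$. Here \eqref{first} is at most $C(1+z)^2n^{-3/2}$. By \eqref{many}, their expected number is at most
\[
C(1+z)^2e^{-sz}\sum_he^{-sh}(1+e^{sh/2}).
\]

If $j\geq3n/4$ and $n-j>e^{sh/2}$, we count the particles $\xi$ themselves. By \eqref{first} and \eqref{second}, their expected number is at most
\[
C(1+z)^2e^{-sz}\sum_h(1+h)^3e^{-sh/4}.
\]

If $j<3n/4$, the same count gives
\[
C(1+z)^2e^{-sz}\,\frac{(1+y_n)^4}{\sqrt n}\sum_{n/2\leq j<3n/4}\frac1{1+i_j}.
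\]
The last sum is $O(1+\log n)$. All three bounds are at most $C(1+z)^2e^{-sz}$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{Lem-second}
There are $K,c,n_0>0$ such that, for every word $a$ and all $n\geq n_0$,
\[
\bb P\Big(\max_{|\xi|=n}S^a(\xi)\geq-y_n-K\Big)\geq c.
\]
\end{lemma}

\begin{proof}
Take $K$ from Proposition \ref{Prop-low}. Set $b_k=K$ for $k\leq n/2$ and $b_k=K-y_n$ for $k>n/2$. A particle is \emph{admissible} if $S_k^a\leq b_k$ all along its line. It is \emph{good} if, in addition, it belongs to generation $n$ and $S^a\geq-y_n-K$ there. Let $X$ be the number of good particles. By \eqref{many} and Propositions \ref{Prop-up} and \ref{Prop-low}, $\bb EX\asymp1$. By H\"older's inequality, it suffices to prove that $\bb EX^{1+\alpha}\leq C$.

For a particle $\zeta$, let $h(\zeta)$ be the expected number of good particles in its subtree, given $w_\zeta$. Given a good particle, group the other good particles according to their last common ancestor with it. The function $x\mapsto x^\alpha$ is subadditive and concave, and the subtrees of siblings are conditionally independent. Therefore
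\begin{equation}\label{pairs}
\bb EX^{1+\alpha}\leq\bb EX+\sum_{k=0}^{n-1}\bb E\sum_{\substack{|\xi|=k\\ \text{admissible}}}\Big(\sum_{\zeta\text{ child of }\xi}h(\zeta)\Big)^{1+\alpha}.
\end{equation}

Put $\vartheta(x)=(1+x)^2e^{-sx}$ and $\beta_k=n^{3/2}e^{sb_k}(n-k)^{-3/2}$. Thus $\beta_k\leq C$ for $k\leq n/2$, and $\beta_k\leq C(n-k)^{-3/2}$ for $k>n/2$.

Let $|\xi|=k$ and $x_\xi=b_k-S^a(\xi)\geq0$. Let $\zeta$ be a child of $\xi$ with label $g$, and put $x'=b_k-S^a(\zeta)$. Then $h(\zeta)=0$ if $x'<0$. Otherwise $h(\zeta)\leq C\beta_k\vartheta(x')$. This is immediate for $k=n-1$. For $k<n-1$ it follows from \eqref{many} and Proposition \ref{Prop-up}, used with the initial word $aw_\zeta$, with $z=x'+2K$ and with $i=\lfloor(n-k-1)/3\rfloor$.

By subadditivity, $x'\geq x_\xi-S(g)$, so that
\[
h(\zeta)\leq C\beta_k\,\vartheta(x_\xi)\,\big(1+\ell(g)^2\big)e^{s\ell(g)}.
\]
By \eqref{moment}, the $k$-th term of \eqref{pairs} is at most $C\beta_k\,\bb E\sum_\xi\vartheta(x_\xi)^{1+\alpha}$.

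Put $i_k=\lfloor k/3\rfloor$ for $k\leq n/2$, and $i_k=\min(\lfloor k/3\rfloor,k-\lfloor n/2\rfloor-1)$ for $k>n/2$. Apply Proposition \ref{Prop-up} with $z=K+x+1$. The expected number of admissible $\xi$ in generation $k$ with $x_\xi\in[x,x+1)$ is at most
\[
Ce^{sx-sb_k}\frac{(1+x)^2}{(1+i_k)\sqrt{1+k}}.
\]
The series $\sum_{x\geq0}e^{sx}(1+x)^2\vartheta(x)^{1+\alpha}$ converges. We conclude that
\[
\bb EX^{1+\alpha}\leq C+C\sum_{k\leq n/2}(1+k)^{-3/2}+C\sum_{n/2<k<n}\frac{n}{(n-k)^{3/2}(1+i_k)}.
\]
In the last sum, the terms with $k\geq3n/4$ contribute $O(1)$ and the others $O(n^{-1/2}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-BRW}]
In view of \eqref{tail}, only the lower tail remains. Let $\ee>0$, and choose an integer $J$ with $(1-c)^J\leq\ee$, where $c$ comes from Lemma \ref{Lem-second}. On survival the population tends to infinity. So there are $k$ and $R$ such that, on survival and outside an event of probability $\ee$, generation $k$ contains at least $J$ particles $\xi$ with $S(\xi)\geq-R$.

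Apply Lemma \ref{Lem-second} to their independent subtrees, with $a=w_\xi$. Since $y_{n-k}\leq y_n$, we obtain for $n\geq n_0+k$
\[
\bb P\big(M_n-\lambda n<-y_n-K-R,\ \text{survival}\big)\leq2\ee.
\]
The finitely many remaining $M_n$ are finite on survival. This proves tightness.
\end{proof}

\section{Verification of the extension condition}\label{Sec-ex}

\begin{proof}[Proof of Corollary \ref{Cor-contr}]
The argument is that of the extension lemma in \cite{Yan19}. Let $h_1,h_2,h_3$ be the three elements. Contracting quasi-geodesics have the Morse property. So, if a point $x$ projects on $A_{h_i}$ far from $o$, a long initial segment of a geodesic $[o,x]$ stays within a fixed distance of $A_{h_i}$. By independence, there is $R$ such that every point has a projection outside the ball $B(o,R)$ on at most one of the three orbits.

Given $g,g'\in\bb G$, choose $i$ so that $g^{-1}o$ and $g'o$ both project on $A_{h_i}$ inside $B(o,R)$. Then $h_i^kg'o$ projects within $R$ of $h_i^ko$. For $k$ beyond a threshold independent of $g$ and $g'$, a geodesic from $g^{-1}o$ to $h_i^kg'o$ therefore passes within $R+C$ of $o$. Hence
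\[
\ell(gh_i^kg')\geq\ell(g)+\ell(g')-\ell(h_i^k)-2(R+C).
\]
If $h_i$ is a product of $n_i$ elements of the support, take for $p$ a large multiple of $n_1n_2n_3$. Each event $\{G_p=h_i^{p/n_i}\}$ has positive probability, and \eqref{E} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-lin}]
Suppose first that $\Gamma_\mu$ is proximal and strongly irreducible. By \cite[Chapter III]{BL85}, the law of the line $\bb RG_px$ converges, uniformly in the unit vector $x$, to a measure that gives no mass to projective hyperplanes. Let $\eta>0$. By compactness, there is $\ee>0$ such that, for all large $p$ and all unit vectors $x,y$,
\[
\bb P\big(|\langle y,G_px\rangle|\geq\ee\|G_px\|\big)\geq1-\eta.
\]
Also $\|G_px\|\geq\|G_p^{-1}\|^{-1}$. By the singular value decomposition, for given $g,h$ there are unit vectors $x,y$ with $\|gG_ph\|\geq\|g\|\|h\|\,|\langle y,G_px\rangle|$. So, for every large $p$, condition \eqref{E} holds with $c=1-2\eta$ and a suitable $K$.

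If $\Gamma_\mu$ is only strongly irreducible, there are an integer $r\geq1$ and a proximal strongly irreducible representation $\rho$ such that $\|\rho(g)\|\asymp\|g\|^r$ on $\Gamma_\mu$, see \cite[Lemma 4.36]{BQ16}. This gives (1).

In case (2), a positive multiple of each fundamental restricted weight, evaluated at $\kappa(g)$, equals $\log\|\rho(g)\|$ for a proximal irreducible representation $\rho$ and a suitable Euclidean norm \cite[Chapter 6]{BQ16}. By Zariski density, $\rho(\Gamma_\mu)$ is proximal and strongly irreducible. The first paragraph applies to these finitely many representations with a common $p$ and with $c$ close to $1$. Intersecting the corresponding events gives \eqref{E} for $\phi\circ\kappa$.
\end{proof}

\end{document}
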